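# Multipartite edge modes beyond groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holographic tensor networks with a topological area operator have been built from groups. Chern–Simons theory at finite level is instead described by a fusion category, whose natural edge modes would have non-integer dimension $d_\mu$. We construct such a network, with matter, for every unitary fusion category $\mathcal C$. Its boundary is an ordinary tensor product. Its entropy formula minimizes only over connected bulk regions with their natural algebras, and we prove the formula with an explicit error bound. We then find all topological area operators that an exact factorization can have. They are $\log d_\mu+c$ with $c\ge h(\mathcal C)$, where $h(\mathcal C)$ is the least Shannon entropy of the weights of a module category. This constant vanishes exactly when $\mathcal C$ has a unitary fiber functor. Otherwise the vacuum violates monogamy of mutual information by at least $h(\mathcal C)$. Along the way we classify all factorization maps with a product vacuum, for any number of legs $n\ge4$.

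## 1 Introduction

In a conventional holographic tensor network [1], area is measured by counting cut links. Akers, Soni and Wei (ASW) [2] replaced this count by a topological operator, as the Chern–Simons description of 3d gravity suggests. Their bulk is the quantum double model of a finite group. The area of a cut is $\log d_\mu$, where $\mu$ is the net flux through it, and the edge modes responsible for it are multipartite. Balasubramanian and Cummings extended the construction and its entropy formula to continuous and non-compact groups [3–5].

These constructions need a group, because the edge modes are vectors in the representation $\mu$. At finite Chern–Simons level, $d_\mu$ is usually not an integer and no such vector space exists. The proposed remedy has been to use quantum traces or quantum group edge modes [2, 6, 7]. But the boundary of a holographic map is an ordinary quantum system. We therefore ask whether the network exists with an ordinary boundary, and which area operators it can have.

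We answer both questions for every unitary fusion category.

1. **The network exists** (Theorem 1). Every region in the minimization is bounded by a single arc and carries its natural algebra. This removes the disconnected "fused" algebras that ASW identified as a defect of their model. The proof uses neither their replica symmetry assumption nor their saddle point assumption.

2. **The possible area operators are exactly $\log d_\mu+c$ with $c\ge h(\mathcal C)$** (Theorem 4). The constant $h(\mathcal C)$ is zero for representations of groups, about $0.59$ for Fibonacci anyons, and about $\log k$ for $SU(2)_k$ at large odd $k$.

3. **The edge modes are rigid** (Theorems 2 and 3). The uniqueness theorem of ASW fixes the edge spectrum for finite groups. It assumes a factorized vacuum and edge states that depend only on the flux, and it takes the number of legs to infinity. We bound the deviation of the area from $\log d_\mu+\text{const}$ with neither assumption. For a factorized vacuum, we classify the factorization map itself, already on four legs.

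Several ingredients are known. The embedding we start from is the anyon chain of a module category [8, 9]. Entropies of the form $\log d_\mu+\text{const}$ are familiar for anyons [10], and Shi derived $\log d_\mu$ from strong subadditivity [11]. Theorem 2 uses an average over fusion outcomes, as in Levin's argument [12]. The decoupling step in Theorem 1 follows one-shot state merging [13, 14].

The closest relatives of Theorem 3 concern symmetries. A fusion category acts on-site on an infinite spin chain exactly when it has a fiber functor, and its gapped phases correspond to module categories [15, 16]. Module categories also supply factorization maps in 2d TQFT [17]. Here we start from one finite code, with no symmetry action, Hamiltonian or translation invariance.

Section 2 sets up the bulk theory and Section 3 builds the network. Section 4 shows how far its edge modes are forced. Sections 5 and 6 give the interpretation and the limitations. The longer proofs are in the appendices.

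### Notation and conventions

Logarithms are natural, and $H(p)$ is the Shannon entropy. Mutual and conditional mutual information are written $\mathcal I(A:C)$ and $\mathcal I(A:C|B)$. An *interval* is a nonempty proper set of cyclically consecutive legs. All Hilbert spaces are finite dimensional, and inverses are taken on supports.

## 2 String-net models

### 2.1 Hilbert space

Let $\mathcal C$ be a strict unitary fusion category. It has simple objects $\mu,\nu,\lambda,\dots$, duals $\bar\mu$, dimensions $d_\mu$ and fusion multiplicities $N_{\mu\nu}^\lambda$. The quantum trace $\operatorname{Tr}$ satisfies $\operatorname{Tr}1_\mu=d_\mu$, while $\operatorname{tr}$ is the ordinary trace. Let $\bar R_\mu:\mathbf 1\to\mu\otimes\bar\mu$ and $R_\mu:\mathbf 1\to\bar\mu\otimes\mu$ be standard solutions of the zig-zag equations [18]. Each has squared norm $d_\mu$.

A string-net on the disk reduces to a single vertex with $n$ legs [19, 20]. If leg $i$ carries the nonzero object $Z_i$, then
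$$\mathcal H=\operatorname{Hom}(\mathbf 1,Z_1\otimes\cdots\otimes Z_n).$$
Of these legs, $m$ are matter legs and the rest end on the boundary. A matter leg carries an anyon of the Drinfeld center, viewed as an object of $\mathcal C$, with any flavor multiplicity. For $\mathcal C=\operatorname{Rep}G$ this is the reduced lattice of ASW, and the matter legs are their lollipops.

### 2.2 Subalgebras and their centers

Let $Z_I$ be the ordered product of the objects in an interval $I$. If $I$ comes first in the list of legs, then
$$\mathcal H=\bigoplus_\mu\operatorname{Hom}(\mu,Z_I)\otimes\operatorname{Hom}(\bar\mu,Z_{I^c}),\qquad v\otimes v'\mapsto d_\mu^{-1/2}(v\otimes v')\bar R_\mu .\tag{1}$$
Any other interval is first rotated to the front. The rotation that moves a block from front to back is the unitary $(v\otimes v')\bar R_\mu\mapsto(v'\otimes v)R_\mu$.

An interval corresponds to a region of the disk cut off by one arc. Its natural algebra $\mathcal A_I=\operatorname{End}(Z_I)$ consists of all operators on the first factors in (1). The commutant is $\mathcal A_{I^c}$, and the center measures the flux $\mu$.

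A state $\psi$ defines a positive $\rho_I\in\mathcal A_I$ by $\langle\psi|O|\psi\rangle=\operatorname{Tr}(\rho_IO)$. Its generalized entropy is
$$S_{\rm gen}(I):=-\operatorname{Tr}\rho_I\log\rho_I=\langle\hat A_I\rangle_\psi+S(I;\mathrm{alg})_\psi .$$
Here $\hat A_I$ equals $\log d_\mu$ in flux sector $\mu$, and the last term is the algebraic entropy.

### 2.3 Factorization maps

A *factorization* is an isometry $J:\mathcal H\to\bigotimes_i\mathcal K_i$ with the following property. For every interval $I$ and every $O\in\mathcal A_I$, some $\tilde O$ on $\mathcal K_I=\bigotimes_{i\in I}\mathcal K_i$ satisfies $\tilde OJ=JO$ and $\tilde O^\dagger J=JO^\dagger$.

We use Harlow's structure theorem for complementary recovery [21]. Let $\hat{\mathcal K}_I\subset\mathcal K_I$ be the span of the supports of all reduced code states. Then
$$\hat{\mathcal K}_I=\bigoplus_\mu\operatorname{Hom}(\mu,Z_I)\otimes E_I(\mu),\qquad J(v\otimes v')=v\otimes v'\otimes|\chi_{I,\mu}\rangle ,\tag{2}$$
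where the sum runs over the fluxes that occur in (1). The edge state $|\chi_{I,\mu}\rangle\in E_I(\mu)\otimes E_{I^c}(\bar\mu)$ has full Schmidt rank. Write $\chi_{I,\mu}$ for its reduction to $E_I(\mu)$, and set $L_I(\mu)=S(\chi_{I,\mu})$. Then
$$S(I)_{J\psi}=\langle L_I\rangle_\psi+S(I;\mathrm{alg})_\psi .$$
So $L_I$ is the area operator of $J$. We call it *topological* if it is the same function $L(\mu)$ for every interval.

### 2.4 Module categories

Let $\mathsf S$ be a finite set of labels. For Hilbert spaces graded by $\mathsf S\times\mathsf S$, put $(E\boxtimes E')_{su}=\bigoplus_tE_{st}\otimes E'_{tu}$. This is a subspace of $E\otimes E'$.

A unitary *module category* with simple objects $\mathsf S$ is the same as a $*$-functor $F$ from $\mathcal C$ to such graded spaces, with two further pieces of structure:

- $F(\mathbf 1)=\bigoplus_s\mathbb C|s\rangle$, with $|s\rangle$ in degree $(s,s)$.
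- There are natural, associative and unital unitaries $F(Y\otimes Y')\cong F(Y)\boxtimes F(Y')$.

When $|\mathsf S|=1$, $F$ is a unitary *fiber functor*.

A *weight* for $F$ is a strictly positive probability vector $p$ such that
$$\sum_t\dim F(\mu)_{st}\,\sqrt{p_t}=d_\mu\sqrt{p_s}\qquad\text{for all }\mu,s.\tag{3}$$
Weights exist (Appendix A). By Perron–Frobenius, they are unique up to scale on each indecomposable component. Every $\mathcal C$ has the regular module $F(Y)_{st}=\operatorname{Hom}(t,s\otimes Y)$, with $p_s\propto d_s^2$. Define
$$h(\mathcal C)=\min_{F,\,p}H(p).$$
Mixing components only raises $H(p)$, and there are finitely many indecomposable module categories [22], so the minimum is attained. It is zero exactly when $\mathcal C$ has a unitary fiber functor. By (3), this requires every $d_\mu$ to be an integer.

## 3 The tensor network

### 3.1 The model

Fix any $F$ and $p$, for instance the regular module. The holographic map has three steps.

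**Factorize.** Define the isometry
$$J_F\psi=\sum_s\sqrt{p_s}\,F(\psi)|s\rangle\ \in\ \bigotimes_iF(Z_i).\tag{4}$$
The sites form a ring, and neighboring sites share a label. Appendix A shows that $J_F$ is a factorization. The reduced state of any interval, and the area operator, are
$$\bigoplus_{s,t}\sqrt{p_sp_t}\,F(\rho_I)_{st},\qquad L(\mu)=\log d_\mu+H(p).\tag{5}$$

**Thicken the ring.** Let $w_s=\sqrt{p_s/p_{\min}}$ and $\mathcal D=\sum_sw_s^2$. Choose $K\ge1$. Wherever two neighbors share the label $s$, give them a maximally entangled pair of dimension $\kappa_s=\lceil Kw_s\rceil$.

The result is again a factorization, which we call $J$. Its area operator is $\log d_\mu+c_K$, where
$$c_K=H(p)+2\sum_sp_s\log\kappa_s .$$
Every interval cuts two of the new pairs, so all intervals pay the same constant. A disconnected set of legs cuts at least four.

**Project the matter.** Contract each matter site $j$ with an independent vector $\langle T_j|$ whose entries are independent standard complex Gaussians. The holographic map is
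$$V=\Big(\bigotimes_j\langle T_j|\Big)J .$$

### 3.2 Holographic entropy formula

Let $B$ be a nonempty proper set of consecutive boundary legs, and let $\bar B$ be the remaining boundary legs. A *cut* for $B$ is an interval $b$ whose boundary legs are exactly $B$. Mixed bulk states are covered by attaching the purifier to a leg of $\bar B$ as a multiplicity.

A minimal surface formula cannot hold for all states, since one-shot corrections appear near phase transitions [14]. To measure the distance from a transition, define for intervals $I\subset I'$
$$Q(I'|I)=\operatorname{Tr}\big[\rho_{I'}\,\rho_I^{-1/2}\rho_{I'}\,\rho_I^{-1/2}\big].$$
This depends only on the bulk state. If $\rho_I$ and $\rho_{I'}$ are proportional to projectors, it equals $e^{S_{\rm gen}(I)-S_{\rm gen}(I')}$.

Let $d_{\rm tot}=\prod_i\operatorname{Tr}1_{Z_i}$ and $r=4K^2\mathcal Dd_{\rm tot}$. For a cut $b$, put
$$\varepsilon=\sum_{b'\supsetneq b}Q(b'|b)+\sum_{b'\subsetneq b}Q(b'^c|b^c)+\frac{2^m\mathcal Dd_{\rm tot}}{K^2},$$
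where the sums run over cuts for $B$. The last term is made small by the choice of $K$, independently of the state.

**Theorem 1.** *Let $\psi\in\mathcal H$ be a unit vector, and suppose $\eta:=5\varepsilon^{1/4}\le1$. Then $b$ minimizes $S_{\rm gen}$ among the cuts for $B$, and the normalized boundary state obeys*
$$\mathbb E\,\Big|S(B)_{V\psi}-c_K-\min_{b'}\big(\langle\hat A_{b'}\rangle_\psi+S(b';\mathrm{alg})_\psi\big)\Big|\le\eta\log\frac{er}{\eta}.$$

*Proof.* Write $\Psi=J\psi$, and write $\Psi_A$ for its reduced states.

*Step 1: $b$ is minimal.* The quantity $\log Q(I'|I)$ is the sandwiched Rényi divergence of order two of $\rho_{I'}$ from $\rho_I\otimes1$. (Absorb $d_\mu$ into each block to obtain ordinary matrices.) It is therefore at least their relative entropy [23], which is $S_{\rm gen}(I)-S_{\rm gen}(I')$.

Each $Q$ in $\varepsilon$ is less than one, and $S_{\rm gen}(I)=S_{\rm gen}(I^c)$. So no cut nested with $b$ has smaller $S_{\rm gen}$. For any other cut $b'$, strong subadditivity in $\Psi$ gives
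$$S_{\rm gen}(b')\ge S_{\rm gen}(b\cap b')+S_{\rm gen}(b\cup b')-S_{\rm gen}(b)\ge S_{\rm gen}(b).$$

*Step 2: reduced states.* For an interval $I$, let $\Xi_I$ be $\bigoplus_{s,t}1_{\kappa_s}\otimes F(\rho_I)_{st}\otimes1_{\kappa_t}$, with the pairs interior to $I$ inserted isometrically. By (5), $\Psi_I$ is obtained by multiplying block $(s,t)$ of $\Xi_I$ by $w_sw_t/(\mathcal D\kappa_s\kappa_t)$. Since $Kw_s\le\kappa_s\le2Kw_s$,
$$\frac{\Xi_I}{4\mathcal DK^2}\le\Psi_I\le\frac{\Xi_I}{\mathcal DK^2}.\tag{6}$$
For any positive $G\in\mathcal A_I$, equation (3) gives
$$\sum_{s,t}\kappa_s\kappa_t\operatorname{tr}F(G)_{st}\le4K^2\sum_{s,t}w_sw_t\operatorname{tr}F(G)_{st}=4K^2\mathcal D\operatorname{Tr}G.\tag{7}$$
Taking $G=1$ shows that $\operatorname{rank}\Psi_I\le r$.

*Step 3: decoupling.* Let $\bar T$ contract the matter sites outside $b$, and let $\tau$ be the reduction of $\bar T\Psi$ to $b$. Then $\mathbb E\tau=\Psi_b$. Let $\Pi$ project onto the support of $\Psi_b$, and put $\sigma=\frac12(\Psi_b+\Pi/\operatorname{tr}\Pi)$.

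Hölder's inequality gives $\|\tau-\Psi_b\|_1\le\|\sigma^{-1/4}(\tau-\Psi_b)\sigma^{-1/4}\|_2$. At each matter site, $\mathbb E\,|T_j\rangle\langle T_j|^{\otimes2}=1+\mathrm{SWAP}$. Therefore
$$\mathbb E\|\tau-\Psi_b\|_1^2\le\sum_{\Delta\ne\emptyset}\operatorname{tr}\big[\Psi_{b\cup\Delta}\,\sigma^{-1/2}\,\Psi_{b\cup\Delta}\,\sigma^{-1/2}\big],\tag{8}$$
where $\Delta$ runs over sets of matter sites outside $b$. We bound the terms using the fact that $\operatorname{tr}(xyxy)$ increases with each of the positive operators $x$ and $y$.

Suppose first that $b'=b\cup\Delta$ is an interval, hence a cut. By (6), $\sigma\ge\Xi_b/(8\mathcal DK^2)$. The operator $\Xi_b^{-1/2}$ preserves the end labels of $b$ and acts trivially on the pairs there. So on the sites of $b'$, with their interior pairs inserted, it acts as $F(\rho_b^{-1/2}\otimes1)$. Apply (6) and (7) with $G=(\rho_b^{-1/4}\rho_{b'}\rho_b^{-1/4})^2$. The term is at most
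$$\frac{8\mathcal DK^2}{(\mathcal DK^2)^2}\cdot4K^2\mathcal D\,Q(b'|b)=32\,Q(b'|b).$$

Suppose instead that $b\cup\Delta$ is not an interval. Then it cuts at least four pairs. Its state is block diagonal in their labels, and in each block it is maximally mixed on the four half-pairs. Thus $\|\Psi_{b\cup\Delta}\|_\infty\le K^{-4}$. Since $\sigma\ge\Pi/2r$, the term is at most $2rK^{-4}=8\mathcal Dd_{\rm tot}/K^2$.

There are at most $2^m$ terms, so (8) is at most $32\varepsilon$.

*Step 4: both sides together.* Pad the boundary spaces with unused dimensions if necessary. Uhlmann's theorem and the Powers–Størmer inequality give an isometry $\bar W:\mathcal K_{b^c}\to\mathcal K_{\bar B}$, depending only on $\bar T$, with $\|(\bar T-\bar W)\Psi\|^2\le\|\tau-\Psi_b\|_1$. Hence
$$\mathbb E\|(\bar T-\bar W)\Psi\|^2\le(32\varepsilon)^{1/2}.$$

Let $T$ contract the matter inside $b$. Exchanging $b$ and $b^c$ gives an isometry $W:\mathcal K_b\to\mathcal K_B$ with the same bound for $(T-W)\Psi$. Now
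$$V\psi-W\bar W\Psi=T(\bar T-\bar W)\Psi+\bar W(T-W)\Psi .$$
The tensors in $T$ are independent of $\bar T$, and $\mathbb E\,T^\dagger T=1$. So
$$\mathbb E\|V\psi-W\bar W\Psi\|\le2(32\varepsilon)^{1/4}\le\eta .$$

*Step 5: entropy.* In the state $W\bar W\Psi$, the region $B$ has entropy exactly $c_K+S_{\rm gen}(b)$. The trace distance $\theta$ between this state and the normalized $V\psi$ is at most $\|V\psi-W\bar W\Psi\|$. Both states have Schmidt rank at most $r$.

The Fannes–Audenaert inequality [24], applied to the ordered spectra, bounds the entropy difference by $\theta\log(er/\theta)$. This function is increasing and concave on $(0,1]$, so Jensen's inequality completes the proof. ∎

For an example, take $SU(2)_k$ with one boundary leg $\mu$ in $B$, one matter leg, and one boundary leg $\lambda$ in $\bar B$. For the cut that excludes the matter, the only competitor has $Q=d_\mu/d_\lambda$. With spins $1/2$ and about $k/4$, and $K$ a suitable power of $k$, the error is $O(k^{-1/4}\log k)$. Exchanging $\mu$ and $\lambda$ moves the matter into the wedge of $B$.

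The proof also covers the original ASW network. There $F$ is the forgetful functor of $\operatorname{Rep}G$, $K=1$, and every subset of legs has reduced state $F(\rho)$. Taking $\sigma=\Psi_b$ proves their formula, with the sums in $\varepsilon$ running over all subsets of matter and with its last term omitted.

### 3.3 Non-commuting area operators

The area operator of $J$ differs from $\hat A_I$ by a constant, so commutators are unchanged. For four Fibonacci legs, with golden ratio $\varphi$, both $\hat A_{12}$ and $\hat A_{23}$ have eigenvalues $0$ and $\log\varphi$. Their null vectors have overlap $1/\varphi$, so
$$\|[\hat A_{12},\hat A_{23}]\|=\varphi^{-3/2}(\log\varphi)^2 .$$

## 4 Multipartite edge modes

The map (4) carries an offset $H(p)$ that the group construction lacks. We now show that this offset cannot be avoided.

In this section every leg carries the same object $X$, which contains every simple object. The regular representation used by ASW is an example. Fix an isometry $\mathbf 1\to X$. The *vacuum* $\Omega$ has every leg in this trivial state.

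### 4.1 Bootstrapping the area operator

**Theorem 2.** *Let $J$ be any factorization, and put $f_I(\mu)=L_I(\mu)-\log d_\mu$. Let $I=\{2,\dots,j\}$ and $M=\{3,\dots,j\}$, with $3\le j\le n-2$. Then*
$$\max_\mu f_I(\mu)-\min_\mu f_I(\mu)\le\mathcal I\big(\{1,2\}:\{j+1,j+2\}\,\big|\,M\big)_{J\Omega}.$$

*Proof.* Let $\psi_{\mu\nu}$ have a pair $(\bar\mu,\mu)$ on legs $1,2$ and a pair $(\nu,\bar\nu)$ on legs $j+1,j+2$. All other legs are trivial. Any two isometries $\mathbf 1\to X\otimes X$ differ by a unitary. So $J\psi_{\mu\nu}$ is obtained from $J\Omega$ by a unitary on each of these two pairs of sites.

These unitaries preserve the right side of the claim, which we call $\beta$. By strong subadditivity, $\Phi(\mu,\nu):=\mathcal I(2:j+1|M)_{J\psi_{\mu\nu}}$ lies in $[0,\beta]$.

On $I'=I\cup\{j+1\}$, the density is $1_{\mu\otimes\nu}/d_\mu d_\nu$. The flux there is $\lambda$ with probability $P(\lambda|\mu\nu)=N_{\mu\nu}^\lambda d_\lambda/d_\mu d_\nu$. The generalized entropies cancel in $\Phi$, leaving
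$$\Phi(\mu,\nu)=f_I(\mu)+f_{M\cup\{j+1\}}(\nu)-f_M(\mathbf 1)-\sum_\lambda P(\lambda|\mu\nu)f_{I'}(\lambda).$$

Average over $\nu$ with probabilities $\pi_\nu\propto d_\nu^2$. Since $\sum_\nu N_{\mu\nu}^\lambda d_\nu=d_\mu d_\lambda$, we have $\sum_\nu\pi_\nu P(\lambda|\mu\nu)=\pi_\lambda$. The average of $\Phi$ is therefore $f_I(\mu)$ plus a term independent of $\mu$, and it lies in $[0,\beta]$. ∎

The bulk algebras thus determine the area operator up to a constant, with an error bounded by one vacuum quantity.

### 4.2 Bootstrapping the edge modes

Call a factorization *labelled* if it has three properties:

- Each site is graded, $\mathcal K_i=\bigoplus_{s,t\in\mathsf S}\mathcal K_i^{st}$.
- In every code state, the right label of each site equals the left label of the next.
- $J\Omega=\sum_s\sqrt{p_s}\bigotimes_ie_i^s$, with unit vectors $e_i^s\in\mathcal K_i^{ss}$ and all $p_s>0$.

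For $|\mathsf S|=1$, this says only that the vacuum is a product state.

**Theorem 3.** *Let $n\ge4$. Every labelled factorization equals $J_F$, up to isometries on single sites, for a unitary module category $F$ with weight $p$. Factorizations with a product vacuum, taken up to such isometries, are in bijection with unitary monoidal isomorphism classes of unitary fiber functors.*

The proof is in Appendix B. The edge spaces $E_I(\mu)$ define a functor for each interval, and joining intervals supplies a tensor product.

In particular, a product vacuum is impossible if any $d_\mu$ is not an integer. When fiber functors do exist, they all give the flat spectrum found by ASW, but inequivalent fiber functors give inequivalent maps.

### 4.3 All topological area operators

**Theorem 4.** *Let $n\ge8$. A factorization with topological area operator $L$ exists if and only if*
$$L(\mu)=\log d_\mu+c\qquad\text{for some }c\ge h(\mathcal C).$$
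*In every such factorization, any three consecutive intervals $A,B,C$ with nonempty complement have vacuum tripartite information*
$$I_3:=\mathcal I(A:C)-\mathcal I(A:C|B)\ge h(\mathcal C).$$
*Both bounds are attained.*

*Proof.* For existence, take $J_F$ with $H(p)=h(\mathcal C)$. Add a fixed pure state of entanglement $(c-h(\mathcal C))/2$ between each pair of neighbors. The vacuum of $J_F$ is a GHZ state with probabilities $p$, so $I_3=h(\mathcal C)$.

Conversely, suppose the area operator is topological. Then every interval has vacuum entropy $L(\mathbf 1)$. So $\mathcal I(A:C|B)_{J\Omega}=0$ for all $A,B,C$ as in the statement. Theorem 2 with $j=3$ gives $L=\log d+c$, where $c=L(\mathbf 1)$.

By Lemma 3 in Appendix C, there is then a random label $s$ that can be measured on every single site of $J\Omega$. Its distribution $p$ is the weight of a module category.

The reduced state of an interval is a mixture, with probabilities $p$, of states with orthogonal supports. Hence $c\ge H(p)\ge h(\mathcal C)$. Measuring $s$ on both $A$ and $C$ gives $I_3=\mathcal I(A:C)\ge H(p)$. ∎

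Here are some values, using the classifications of module categories in [25].

| $\mathcal C$ | $h(\mathcal C)$ |
|---|---|
| $\operatorname{Rep}G$ | $0$ |
| $\operatorname{Vec}_G^\omega$ | $\log\min\{[G:G']:\omega\text{ is cohomologically trivial on }G'\le G\}$ |
| Fibonacci | $\log(1+\varphi^2)-\dfrac{2\varphi^2}{1+\varphi^2}\log\varphi\approx0.59$ |
| $SU(2)_k$, $k$ odd | $H(p)$ for $p_j=\frac2{k+2}\sin^2\frac{\pi j}{k+2}$, $1\le j\le k+1$ |

In the last two rows, the regular module is the only indecomposable one. The last entry is $\log(2k/e)+o(1)$ at large $k$. The second row shows that integer dimensions are not sufficient for $h=0$.

## 5 Gravity interpretation

This section is interpretation only. Classical holographic entropies obey $I_3\le0$ [26]. By Theorem 4, a theory without a fiber functor cannot have all three of the following: an ordinary boundary with exact recovery, an area operator independent of the interval, and a monogamous vacuum.

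AdS$_3$ gives up the second, since the vacuum entropy grows as the logarithm of the interval length. The theorem suggests that at finite level such dependence is necessary. It also shows that the large level limit is singular: the least offset for $SU(2)_k$ diverges along odd $k$, while the group $SU(2)$ needs none.

## 6 Discussion

Topological tensor networks with ordinary boundary Hilbert spaces exist for every unitary fusion category. Their edge modes include a label shared around the whole boundary, and the least possible entropy of that label is $h(\mathcal C)$.

The results have limits.

- In our network, a matter leg can change sides only for regions $B$ that end in the gap where the leg is attached. ASW allow every subset of matter, at the price of unnatural algebras. We have not obtained a minimization over all isotopy classes of arcs. As in their model, the map depends on the choice of reduced lattice.
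- Suppressing disconnected regions raises the offset from $H(p)$ to $c_K$. The optimal offset in Theorem 4 refers to the factorization step.
- Theorems 3 and 4 assume exact recovery. An approximate version of the bound $c\ge h(\mathcal C)$ remains open.
- We use finiteness of $\mathcal C$ throughout. The non-compact groups of [3–5] and the Virasoro theory are not covered.

## A Module categories and the map $J_F$

The zig-zag equations give $\dim F(\mu)_{st}=\dim F(\bar\mu)_{ts}$. So "$F(Y)_{st}\neq0$ for some $Y$" is an equivalence relation on labels. Its classes are the components of $F$.

**Lemma 1.** *Let $\Lambda_Y$ be positive invertible operators on $F(Y)$ that preserve the grading, are natural in $Y$, and satisfy $\Lambda_{Y\otimes Y'}=\Lambda_Y\boxtimes\Lambda_{Y'}$. Then there are numbers $\xi_s>0$ such that $\Lambda_Y=\xi_t/\xi_s$ on $F(Y)_{st}$.*

*Proof.* By naturality, every eigenvalue of every $\Lambda_Y$ occurs for some simple object. So the eigenvalues form a finite set.

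An eigenvalue on $F(Y)_{ss}$ has all its powers in this set, so it equals $1$. Now tensor any eigenvector of degree $(s,t)$ with one fixed eigenvector of degree $(t,s)$. This shows that all eigenvalues in degree $(s,t)$ equal a single number $\xi_{st}$.

Multiplicativity gives $\xi_{st}\xi_{tu}=\xi_{su}$. Choosing a base label in each component gives $\xi_{st}=\xi_t/\xi_s$. ∎

The next lemma is the module trace property [27], in the form we need.

**Lemma 2.** *Weights exist. For any weight $p$, there are orthonormal bases $x^{st}_\alpha$ of $F(\mu)_{st}$ and $y^{ts}_\alpha$ of $F(\bar\mu)_{ts}$ such that*
$$F(\bar R_\mu)|s\rangle=\sum_{t,\alpha}\Big(\frac{p_t}{p_s}\Big)^{1/4}x^{st}_\alpha\otimes y^{ts}_\alpha,\qquad F(R_\mu)|t\rangle=\sum_{s,\alpha}\Big(\frac{p_s}{p_t}\Big)^{1/4}y^{ts}_\alpha\otimes x^{st}_\alpha .$$

*Proof.* For any object $Y$, let $\Lambda_Y$ be the sum over $s$ of the reductions to $F(Y)$ of the vectors $F(\bar R_Y)|s\rangle$. This operator preserves the grading, and the zig-zag equations make it invertible.

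Standard solutions are unique up to a unitary on $\bar Y$, and their direct sums and nestings are standard [18]. So $\Lambda$ is natural and multiplicative, and Lemma 1 applies.

The squared norm of $F(\bar R_\mu)|s\rangle$ is $d_\mu$, so $\sum_t\dim F(\mu)_{st}\,\xi_t=d_\mu\xi_s$. Thus $\xi^2$, once normalized, is a weight. By Perron–Frobenius, any weight is proportional to it on each component.

The first formula is now the Schmidt decomposition. The zig-zag equation then determines the second. ∎

We can now prove (5). If $I$ comes first, $J_F$ sends $d_\mu^{-1/2}(v\otimes v')\bar R_\mu$ to $(F(v)\otimes F(v'))|\chi_\mu\rangle$, where
$$|\chi_\mu\rangle=d_\mu^{-1/2}\sum_{s,t,\alpha}(p_sp_t)^{1/4}\,x_\alpha^{st}\otimes y_\alpha^{ts}.\tag{9}$$
By Lemma 2, using $R_\mu$ in place of $\bar R_\mu$ only swaps the two factors in (9). So $J_F$ commutes with rotations, and the same form holds for every interval.

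Hence $F(O)$ implements each $O\in\mathcal A_I$, and $\chi_\mu=\sqrt{p_sp_t}/d_\mu$ on $F(\mu)_{st}$. This gives the reduced state in (5). By (3), each of the labels $s$ and $t$ has marginal distribution $p$ in $\chi_\mu$. Therefore $S(\chi_\mu)=\log d_\mu+H(p)$.

## B Uniqueness of the factorization map

We prove Theorem 3. All fluxes occur in (2), because $X$ contains every simple object.

**Step 1: a functor for each interval.** Put $E_I(Y)=\bigoplus_\mu\operatorname{Hom}(\mu,Y)\otimes E_I(\mu)$. This is a $*$-functor with $E_I(X_I)=\hat{\mathcal K}_I$. For $O\in\mathcal A_I$, the operator $E_I(O)$ is the unique one on $\hat{\mathcal K}_I$ with $E_I(O)J=JO$.

On the code, a projector onto the two end labels of $I$ agrees with a projector on $I^c$. It therefore commutes with all reduced code states on $I$ and with all $E_I(O)$. This has three consequences:

- $E_I$ is graded by $\mathsf S\times\mathsf S$.
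- $\chi_{I,\mu}$ is block diagonal.
- The block $\chi^{st}_{I,\mu}$ has the same spectrum as $\chi^{ts}_{I^c,\bar\mu}$.

The form of the vacuum shows that $E_I(\mathbf 1)$ has the orthonormal basis $e_I^s=\bigotimes_{i\in I}e_i^s$.

**Step 2: joining intervals.** Let $I$ and $I'$ be adjacent, with union an interval $II'$. Then $\hat{\mathcal K}_{II'}\subset\hat{\mathcal K}_I\boxtimes\hat{\mathcal K}_{I'}$. By the uniqueness in Step 1, this inclusion intertwines $\mathcal A_I\otimes\mathcal A_{I'}$.

Restrict it to simple subobjects of $X_I$ and $X_{I'}$, and extend by direct sums. This gives natural graded isometries
$$\gamma_{I,I'}:E_{II'}(Y\otimes Y')\to E_I(Y)\boxtimes E_{I'}(Y').$$
They are coassociative on three adjacent intervals with proper union, since both composites come from the same inclusion. They also send $e^s_{II'}$ to $e^s_I\otimes e^s_{I'}$.

**Step 3: all intervals agree.** Setting $Y$ or $Y'$ equal to $\mathbf 1$ gives isometries $E_{I''}(\mu)\to E_I(\mu)$ whenever $I\subset I''$. So $\dim E_I(\mu)_{st}$ cannot increase as $I$ grows. It also equals $\dim E_{I^c}(\bar\mu)_{ts}$, so it cannot decrease. These isometries are therefore unitary.

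They carry $\chi_{I'',\mu}$ to $\chi_{I,\mu}$. To see this, take a code state with flux $\mu$ in $I$ and trivial legs in $I''\setminus I$, and trace out those legs.

Any two intervals are linked by a chain of inclusions. So the dimensions and spectra of the blocks do not depend on the interval.

**Step 4: $\gamma$ is unitary.** Put a pair $(\bar\mu,\mu)$ on legs $1,2$ and a pair $(\nu,\bar\nu)$ on legs $3,4$, with all other legs trivial. The code state is obtained from $J\Omega$ by unitaries on $\hat{\mathcal K}_{12}$ and $\hat{\mathcal K}_{34}$ that preserve end labels. So it has the form
$$\sum_t\sqrt{p_t}\;\phi_t\otimes\phi'_t\otimes\bigotimes_{i>4}e_i^t,$$
where the unit vectors $\phi_t$ and $\phi_t'$ have both end labels equal to $t$.

Its reduction to site $2$ is $\chi_{2,\mu}$. Thus the reduction of $\phi_t$ to site $2$ is $p_t^{-1}\bigoplus_s\chi_{2,\mu}^{st}$, and in particular
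$$\sum_s\operatorname{tr}\chi^{st}_{2,\mu}=p_t.\tag{10}$$
The same holds for $\phi'_t$ on site $3$. The state of sites $2,3$ is then
$$\bigoplus_{s,t,u}p_t^{-1}\,\chi_{2,\mu}^{st}\otimes\chi_{3,\nu}^{tu}.\tag{11}$$
This is invertible on $E_2(\mu)\boxtimes E_3(\nu)$, so $\gamma_{2,3}$ is onto. By the equality of dimensions in Step 3, every $\gamma_{I,I'}$ is unitary.

Define $\Lambda_I(\mu)$ to be $d_\mu\chi^{st}_{I,\mu}/\sqrt{p_sp_t}$ in degree $(s,t)$, and extend it naturally to all objects. In the state above, $\rho_{23}=1_{\mu\otimes\nu}/d_\mu d_\nu$. So by (2), the state of sites $2,3$ in outer degree $(s,u)$ is also $\sqrt{p_sp_u}\,\Lambda_{23}(\mu\otimes\nu)/d_\mu d_\nu$. Comparing with (11),
$$\gamma_{2,3}\,\Lambda_{23}(\mu\otimes\nu)\,\gamma_{2,3}^\dagger=\Lambda_2(\mu)\boxtimes\Lambda_3(\nu).\tag{12}$$

**Step 5: the module category.** Let $I_0=\{1,\dots,n-1\}$ and $F=E_{I_0}$. Use Step 3 to identify $E_I$ with $F$ for every subinterval $I\subset I_0$. These identifications are consistent, by coassociativity with two trivial objects.

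Now apply coassociativity to three adjacent subintervals $I,I',I''$ of $I_0$. With the objects $(\mathbf 1,Y,Y')$, $(Y,Y',\mathbf 1)$ and $(Y,\mathbf 1,Y')$, it gives respectively
$$\gamma_{II',I''}=\gamma_{I',I''},\qquad\gamma_{I,I'I''}=\gamma_{I,I'},\qquad\gamma_{II',I''}=\gamma_{I,I'I''}.$$
So we may enlarge either interval or move the cut between them without changing $\gamma$. All these maps are therefore one unitary $\gamma$.

Since $I_0$ has at least three legs, $\gamma$ is associative. It is unital by construction. Thus $F$ is a unitary module category.

**Step 6: the edge states.** By Step 3 and (12), Lemma 1 applies to $\Lambda$. So $\Lambda=\xi_t/\xi_s$ in degree $(s,t)$.

The blocks $(\mu,s,t)$ and $(\bar\mu,t,s)$ have equal spectra, by Steps 1 and 3. Hence $\xi_t/\xi_s=\xi_s/\xi_t$ on every nonzero block, and $\Lambda=1$. This says that $\chi^{st}_\mu=\sqrt{p_sp_t}/d_\mu$. Equation (10) now becomes (3) for $\bar\mu$, so $p$ is a weight.

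**Step 7: the map.** Apply (2) to $I_0$, whose complement is site $n$. The vector $|\chi_{I_0,\mu}\rangle$ and the vector (9) purify the same state. They therefore differ by a graded unitary $F(\bar\mu)\to E_n(\bar\mu)$. Together, these unitaries give an isometry $F(X)\to\mathcal K_n$.

The inclusion $\hat{\mathcal K}_{I_0}\subset\bigotimes_{i<n}\hat{\mathcal K}_i$ is the iterate of $\gamma$. So $J$ equals $J_F$ up to isometries on single sites.

Finally, take $|\mathsf S|=1$. Single-site isometries induce natural unitaries between the functors $E_I$, and these commute with $\gamma$. So equivalent factorizations give isomorphic fiber functors. The construction applied to $J_F$ returns $F$, and isomorphic fiber functors give equivalent maps (4). This proves the bijection. ∎

## C Markov vacua

**Lemma 3.** *Let $n\ge8$, and let $J$ be a factorization. Suppose $\omega=J\Omega$ has $\mathcal I(A:C|B)=0$ for all consecutive intervals with nonempty complement. Then each site has a projective measurement such that all outcomes agree in $\omega$. The common outcome is distributed according to the weight of a unitary module category.*

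The first three steps below exhibit $\omega$ as a sum of polygon states, in the sense of [28].

*Proof.* We use the theorem of Hayden, Jozsa, Petz and Winter [29]. If $\mathcal I(A:C|B)=0$, then the support on $B$ decomposes as $\bigoplus_s\mathcal L^s\otimes\mathcal R^s$, with
$$\omega_{ABC}=\bigoplus_sp_s\;\omega^s_{A\mathcal L}\otimes\omega^s_{\mathcal RC}.\tag{13}$$
In particular, $\omega_{ABC}$ is obtained from $\omega_{BC}$, or from $\omega_{AB}$, by a channel on $B$.

**Step 1: four cuts.** For each $j\in\{2,4,6,8\}$, apply (13) to the sites $j-1,j,j+1$. Call the resulting label $s_j$.

The same decomposition of site $j$ works for any intervals $A,C$ adjacent to $j$ whose union with $j$ is proper. Indeed, by the Markov property, the larger state is obtained by channels on $j-1$ and $j+1$.

Let $z$ be a site that is neither equal nor adjacent to $j$. The state on the complement of $z$ is block diagonal in $s_j$. Since $\omega$ is pure, a projective measurement on $z$ reproduces $s_j$.

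**Step 2: the labels agree.** Take $j\in\{2,4,6\}$. The label $s_j$ and its copy on site $j+3$ are equal. They are also independent given $s_{j+2}$, by (13) at site $j+2$. So $s_j$ is a function of $s_{j+2}$. The mirror argument shows the converse.

All four labels are therefore one label $s$, with some distribution $p$. By Step 1, every site holds a copy of it.

**Step 3: regrouping.** Embed $\bigoplus_s\mathcal L^s\otimes\mathcal R^s$ in $(\bigoplus_s\mathcal L^s)\otimes(\bigoplus_s\mathcal R^s)$ at each of the four cut sites. This splits the ring into four blocks $U_1,\dots,U_4$, containing the legs $1,3,5,7$ respectively. Each block is graded by a left and a right label. Write $\omega=\sum_s\sqrt{p_s}\,\omega_s$.

Omit the leg $1$, $3$, $5$ or $7$ that lies in $U_k$, and apply (13) at the two cuts that do not bound $U_k$. This shows that the other three blocks are in a product state in $\omega_s$. Since $\omega_s$ is pure,
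$$S(U_k)=\sum_{i\ne k}S(U_i)\qquad\text{for each }k .$$
Summing over $k$ forces all four entropies to vanish. So $\omega_s$ is a product over the four blocks.

**Step 4: a four-leg code.** Restrict $J$ to states in which every leg other than $1,3,5,7$ is trivial. By (2), each cut site is then in its vacuum reduced state, so the embedding of Step 3 applies. We obtain an isometry
$$\operatorname{Hom}(\mathbf 1,X^{\otimes4})\to U_1\otimes U_2\otimes U_3\otimes U_4$$
whose neighboring labels match.

An operator on an interval of these four legs extends to the shortest interval of the original ring that contains them in the same order. The extension and its adjoint preserve the restricted code. Take the operator that implements it, and compress it to the vacuum supports of the interior cut sites. The result implements the original operator on the corresponding blocks, and its adjoint implements the adjoint.

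The four-leg map is thus a factorization. By Step 3 it is labelled, with distribution $p$. Theorem 3 shows that $p$ is the weight of a unitary module category. ∎

## References

[1] P. Hayden, S. Nezami, X.-L. Qi, N. Thomas, M. Walter and Z. Yang, *Holographic duality from random tensor networks*, arXiv:1601.01694.

[2] C. Akers, R. M. Soni and A. Y. Wei, *Multipartite edge modes and tensor networks*, arXiv:2404.03651.

[3] V. Balasubramanian and C. Cummings, *Diffeomorphism invariant tensor networks for 3d gravity*, arXiv:2510.13941.

[4] V. Balasubramanian and C. Cummings, *Entanglement entropy in topological tensor networks*, arXiv:2609.10667.

[5] V. Balasubramanian and C. Cummings, *Topological entanglement entropy in 3D gravity*, arXiv:2609.19247.

[6] T. G. Mertens and Q.-F. Wu, *Minimal factorization of Chern–Simons theory: gravitational anyonic edge modes*, arXiv:2505.00501.

[7] G. Wong, *Topological subregions in Chern Simons theory and topological string theory*, arXiv:2511.08746.

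[8] A. Feiguin et al., *Interacting anyons in topological quantum liquids: the golden chain*, arXiv:cond-mat/0612341.

[9] L. Lootens, C. Delcamp, G. Ortiz and F. Verstraete, *Dualities in one-dimensional quantum lattice models: symmetric Hamiltonians and matrix product operator intertwiners*, arXiv:2112.09091.

[10] P. Bonderson, C. Knapp and K. Patel, *Anyonic entanglement and topological entanglement entropy*, arXiv:1706.09420.

[11] B. Shi, *Seeing topological entanglement through the information convex*, arXiv:1810.01986.

[12] M. Levin, *Physical proof of the topological entanglement entropy inequality*, arXiv:2408.04592.

[13] N. Dutil and P. Hayden, *One-shot multiparty state merging*, arXiv:1011.1974.

[14] C. Akers and G. Penington, *Leading order corrections to the quantum extremal surface prescription*, arXiv:2008.03319.

[15] R. Thorngren and Y. Wang, *Fusion category symmetry I*, arXiv:1912.02817.

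[16] D. E. Evans and C. Jones, *An operator algebraic approach to fusion category symmetry on the lattice*, arXiv:2507.05185.

[17] J. R. Fliss, A. Rios Fukelman and S. Vitouladitis, *More physics at the entangling surface: boundary conditions and entanglement in 2d TQFT*, arXiv:2611.13078.

[18] S. Neshveyev and L. Tuset, *Compact Quantum Groups and Their Representation Categories*, SMF (2013), Section 2.2.

[19] M. Levin and X.-G. Wen, *String-net condensation*, arXiv:cond-mat/0404617.

[20] A. Kirillov Jr., *String-net model of Turaev–Viro invariants*, arXiv:1106.6033.

[21] D. Harlow, *The Ryu–Takayanagi formula from quantum error correction*, arXiv:1607.03901, Section 5.

[22] P. Etingof, D. Nikshych and V. Ostrik, *On fusion categories*, arXiv:math/0203060.

[23] M. Müller-Lennert, F. Dupuis, O. Szehr, S. Fehr and M. Tomamichel, *On quantum Rényi entropies*, arXiv:1306.3142.

[24] K. Audenaert, *A sharp Fannes-type inequality for the von Neumann entropy*, arXiv:quant-ph/0610146.

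[25] V. Ostrik, *Module categories, weak Hopf algebras and modular invariants*, arXiv:math/0111139; *Module categories over the Drinfeld double of a finite group*, arXiv:math/0202130.

[26] P. Hayden, M. Headrick and A. Maloney, *Holographic mutual information is monogamous*, arXiv:1107.2940.

[27] G. Schaumann, *Traces on module categories over fusion categories*, arXiv:1206.5716.

[28] Y. Zou, K. Siva, T. Soejima, R. Mong and M. Zaletel, *Universal tripartite entanglement in one-dimensional many-body systems*, arXiv:2011.11864.

[29] P. Hayden, R. Jozsa, D. Petz and A. Winter, *Structure of states which satisfy strong subadditivity of quantum entropy with equality*, arXiv:quant-ph/0304007.
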